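\documentclass[11pt, letterpaper, oneside]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ep}[thm]{Example}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\Gs}{\Gamma_s}

\begin{document}

\title{On the quantization of prequantizable Poisson manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To quantize a Poisson manifold through its symplectic groupoid, one asks that the manifold be integrable and the groupoid prequantizable. We show that these conditions do not ensure that a quantization exists. We construct a closed algebraic Poisson manifold which is prequantizable, has a Hausdorff prequantizable symplectic groupoid, and admits no second order strict deformation quantization of its smooth functions. The obstruction is the second Stiefel--Whitney class. It occurs, for a suitable integrable and prequantizable Poisson structure, on every closed simply connected manifold of even dimension at least $16$ which is not spin$^c$.
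\end{abstract}

\maketitle \tableofcontents

\section{Introduction}

Prequantization is meant to be the first step towards quantization. For a closed symplectic manifold the remaining steps can always be taken: an integral symplectic form yields Toeplitz operators whose products have a complete asymptotic expansion \cite{BMS}\cite{MM}.

A Poisson manifold $(P,\Lambda)$ can be prequantized in two senses, which were compared by Zambon and Zhu \cite{ZZ}:
\begin{itemize}
\item by a circle bundle over $P$, when the Poisson cohomology class of $\Lambda$ comes from an integral de Rham class \cite{Va}\cite{WZ};
\item by a multiplicative circle bundle over the symplectic groupoid $\Gs(P)$ \cite{WX}\cite{CZ}.
\end{itemize}
If $P$ is integrable, the first kind of prequantizability implies the second. The second is the starting point of Weinstein's program \cite{We}, which seeks to produce a quantization of $P$ out of the prequantized groupoid. Hawkins \cite{H1} gave the program a $C^*$-algebraic form. Operator quantizations are known for duals of integrable Lie algebroids \cite{LR}, for many symplectic manifolds with $\pi_2=0$ \cite{NNP}, and for the examples in \cite{H1}\cite{H3}.

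To ask whether such a program can always succeed, one needs a meaningful notion of quantization. Formal star products always exist \cite{Ko}. So do operators satisfying Dirac's condition modulo $o(\hbar)$, even for brackets that violate the Jacobi identity \cite{Li}. For this reason Hawkins \cite{H2} proposed, as the minimal requirement, that the product of operators have an expansion to \emph{second order} in $\hbar$ (Def. \ref{def}).\\

Our main result is that, with this requirement, \emph{an integrable Poisson manifold which is prequantizable in both senses need not be quantizable}. In Thm. \ref{closed} we construct a closed algebraic example of dimension $10$. It is symplectic away from a hypersurface, its symplectic groupoid is Hausdorff, and both prequantization conditions hold for every value of $\hbar$. Still it has no second order quantization, whatever the Hilbert spaces, the coefficients of the expansion, and the sequence of values of $\hbar$. In particular no choice of polarization can help.

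In Thm. \ref{general} and Cor. \ref{spinc} we show that the phenomenon is widespread. Every closed simply connected manifold of even dimension at least $16$ which is not spin$^c$ carries an integrable prequantizable Poisson structure none of whose star products is realized to second order by continuous quantization maps.

The mechanism is the following. In Section \ref{second} we attach to a second order quantization a smooth bivector field $\Lambda_1$, the first quantum correction to $\Lambda$. In Section \ref{spheres} we show that $\Lambda_1$ must have half-integral period on any sphere in an open leaf with zero area and odd Chern number. On a symplectic manifold this can be arranged, using half of a Chern form. But if the sphere becomes torsion once we cross the degeneracy locus of $\Lambda$, the smoothness of $\Lambda_1$ forces the period to vanish. Section \ref{examples} constructs Poisson manifolds containing such spheres.

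The integrality condition in Section \ref{spheres} is the one of Karasev and Maslov \cite{KM}, with its shift by half the first Chern class; see also \cite{CP}. Its necessity was derived by Fedosov \cite{Fe} from the index theorem, under assumptions on traces. Hawkins \cite{H2} treated $S^2$ without traces, and finite dimensional quantizations of $S^2$ and the 2-torus are studied in \cite{IKP}. We need the condition on non-compact leaves and without traces. We obtain it from a bundle of ground states, an idea borrowed from the physics of matrix geometries \cite{IMM}\cite{St}. The resulting obstruction resembles the anomaly of Freed and Witten \cite{FW}.

There are two appendices. Appendix \ref{algebraic} removes all regularity assumptions on the quantization when $P$ is algebraic. Appendix \ref{hausdorff} shows that the groupoid of the closed example is Hausdorff.\\

\textbf{Notation:} We write $\{f,g\}=\Lambda(df,dg)$ and $X_f=\{f,\cdot\}$. The symplectic form of a leaf is given by $\omega(X_f,X_g)=\{f,g\}$, and we call $\Lambda$ its inverse. $\Gs(P)$ is the source simply connected symplectic groupoid. The symbols $O$ and $o$ refer to the operator norm as $\hbar\to0$. For $\sigma:S^2\to P$ we put $w_2(\sigma)=\langle\sigma^*w_2(TP),[S^2]\rangle\in\ZZ/2$.

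\section{Quantizations of second order}\label{second}

In this section we fix the notion of quantization and bring it to a normal form.

\begin{defi}\label{def}
A \emph{second order quantization} of $(P,\Lambda)$ consists of Hilbert spaces $\cH_\hbar$ and linear maps $T=T_\hbar:C_c^\infty(P,\CC)\to B(\cH_\hbar)$, for $\hbar$ in some sequence of positive numbers tending to $0$, such that
\[T(\bar f)=T(f)^*,\qquad \|T(f)\|\to\sup|f|,\]
\[T(f)T(g)=T\big(fg+\hbar C_1(f,g)+\hbar^2C_2(f,g)\big)+o(\hbar^2)\]
for all $f,g$. Here $C_1,C_2$ are bilinear operations on $C_c^\infty(P,\CC)$ with $C_1(f,g)-C_1(g,f)=i\{f,g\}$. The quantization is \emph{differential} if the $C_j$ are bidifferential operators and each $T_\hbar$ is continuous on test functions.
\end{defi}

Any strict deformation quantization of $C_c^\infty(P)$ of order at least $2$, in the sense of \cite{H2}, gives such data: represent the fibers faithfully, passing to the opposite algebras if $\hbar<0$. Differential quantizations are the realizations of star products modulo $o(\hbar^2)$. No traces, irreducibility or uniformity of the errors are assumed.

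\begin{lemma}\label{normal}
Let $T$ be a differential second order quantization. After replacing $T$ by $T\circ(1+\hbar G)$, for a real differential operator $G$, we have
\begin{align}
T(f)T(g)&=T(fg)+\tfrac{i\hbar}2T(\{f,g\})+O(\hbar^2),\label{prod}\\
[T(f),T(g)]&=i\hbar T(\{f,g\})+i\hbar^2T(\Lambda_1(df,dg))+o(\hbar^2),\label{comm}
\end{align}
where $\Lambda_1$ is a smooth real bivector field on $P$.
\end{lemma}

\begin{proof}
Let $f,g,h$ be real. By the norm condition, the coefficients of an expansion are unique. Taking adjoints therefore gives $C_j(g,f)=\overline{C_j(f,g)}$, so that $C_1=S+\frac i2\{\cdot,\cdot\}$ with $S$ real and symmetric. By associativity $S$ is a Hochschild cocycle. A symmetric bidifferential cocycle is the coboundary of a differential operator \cite{GR}:
\begin{equation}\label{cob}
S(f,g)=G(fg)-fG(g)-gG(f).
\end{equation}
Then $T'=T\circ(1+\hbar G)$ satisfies
\[T'(f)T'(g)=T'(fg)+\tfrac{i\hbar}2T'(\{f,g\})+\hbar^2T(C(f,g))+o(\hbar^2)\]
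for a bilinear $C$ with $C(g,f)=\overline{C(f,g)}$. It remains to see that $b=2\operatorname{Im}C$ is a biderivation.

Write $A\circ A'=\frac12(AA'+A'A)$. We have $T'g\circ T'h=T'(gh)+\hbar^2T(\operatorname{Re}C(g,h))+o(\hbar^2)$, and the last two terms commute with $T'f$ modulo $o(\hbar^2)$. Expand the identity
\[[T'f,T'g\circ T'h]=[T'f,T'g]\circ T'h+T'g\circ[T'f,T'h].\]
The terms $i\hbar T'(\{f,gh\})$ cancel, and the terms of order $\hbar^2$ give $b(f,gh)=b(f,g)h+gb(f,h)$.
\end{proof}

From now on $T$ is normalized as in the lemma. We adjoin a unit to $C_c^\infty(P)$, view the result as an algebra of functions on $P\sqcup\{\infty\}$, and set $T(1)=1$.

\section{Quantization and spheres in open leaves}\label{spheres}

Throughout this section $T$ is a differential second order quantization of $(P^{2n},\Lambda)$. On the open leaves we define a 2-form $\beta$ by
\[\beta(X_f,X_g)=\Lambda_1(df,dg).\]
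Subsections \ref{moving} and \ref{ground} are devoted to the proof of the next theorem. In Subsection \ref{crossing} we turn it into a topological obstruction.

\begin{thm}\label{BS}
Let $\cO$ be an open symplectic leaf and $\sigma:S^2\to\cO$ a smooth map. Then
\[\lim_{\hbar\to0}\ \exp\Big(i\int_\sigma\big(\hbar^{-1}\omega-\beta\big)\Big)=(-1)^{w_2(\sigma)}.\]
\end{thm}

\subsection{Moving Darboux coordinates}\label{moving}

Let $D$ be the closed unit disk, with coordinates $u=(u_1,u_2)$ and polar angle $\theta$. Composing with a degree one map $D\to S^2$, we regard $\sigma$ as a map $D\to\cO$ which is constant on a collar of $\partial D$. This does not change the integrals.

We work with the algebra $\cF=C^\infty(D)\oplus C_c^\infty(D\times P)$ of real \emph{families} of functions on $P\sqcup\{\infty\}$. Let $\m\subset\cF$ be the ideal of families $f$ with $f_u(\sigma(u))=0$ for all $u$. We use two facts.

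\begin{itemize}
\item[(F1)] $\cF$ is closed under the Poisson bracket and under $\partial_i=\partial/\partial u_i$. For $f,g\in\cF$, the operator $T(f)$ is smooth in $u$, and the estimates $T(f)=O(1)$, \eqref{prod} and \eqref{comm} are uniform in $u$.
\item[(F2)] $\m$ is generated by finitely many families $x^a-x^a(\sigma(u))$, with $x^a$ independent of $u$. The quotient $\cF/\m^k$ is the space of smooth families of $(k-1)$-jets at $\sigma(u)$.
\end{itemize}

The uniformity in (F1) comes from the Banach--Steinhaus theorem. Indeed a pointwise bounded sequence of continuous multilinear maps on a Fr\'echet space is equicontinuous, so pointwise estimates are uniform on compact sets. For (F2), choose $x^a\in C_c^\infty(P)$ which immerse a neighborhood of $\sigma(D)$ and separate each point of $\sigma(D)$ from all other points of $P\sqcup\{\infty\}$, and apply Hadamard's lemma. All estimates below are uniform in $u$.\\

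Choose a compatible almost complex structure on $\cO$. A Hermitian bundle on $S^2$ is the sum of a line bundle and a trivial bundle. Hence $\sigma^*T\cO$ has a unitary frame over $D$ which, on a collar, is a constant frame multiplied by $\operatorname{diag}(e^{ic\theta},1,\dots,1)$, where $c\equiv w_2(\sigma)$ mod $2$. By Moser's argument with parameters there are symplectic germs $(T_p\cO,0)\to(\cO,p)$, tangent to the identity and smooth in $p$. Together with the frame they give Darboux coordinates $\eta_1,\dots,\eta_{2n}$ centered at $\sigma(u)$ and smooth in $u$, with $\{\eta_{2j-1},\eta_{2j}\}=1$. On the collar, $u$ enters only through a rotation of $(\eta_1,\eta_2)$ by the angle $\pm c\theta$.

There are unique germs $k_1,k_2$, vanishing at $\sigma(u)$, such that
\[\partial_i\eta_a=\{k_i,\eta_a\}.\]
On the collar the angular component of $k_1du_1+k_2du_2$ is
\begin{equation}\label{ktheta}
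k_\theta=\pm\tfrac c2(\eta_1^2+\eta_2^2).
\end{equation}
Differentiating $\eta_a(\sigma(u))=0$ shows that $X_{k_i}=-\partial_i\sigma$ at $\sigma(u)$. Differentiating $k_j(\sigma(u))=0$ then gives $\partial_ik_j=\{k_i,k_j\}$ at $\sigma(u)$. Since $\partial_1\partial_2\eta_a=\partial_2\partial_1\eta_a$, the germ $\partial_1k_2-\partial_2k_1-\{k_1,k_2\}$ Poisson commutes with all $\eta_a$, so it is constant. Evaluating at $\sigma(u)$ we find
\begin{equation}\label{flat}
\partial_1k_2-\partial_2k_1-\{k_1,k_2\}=\omega(\partial_1\sigma,\partial_2\sigma).
\end{equation}

Now replace the $k_i$ by elements of $\cF$ with the same 3-jets. Likewise choose $y_1,\dots,y_{2n}\in\cF$ with the same 3-jets as $\eta_1,\dots,\eta_{2n}$. By a partition of unity in $u$ we arrange that, near $\partial D$, they too depend on $u$ only through the rotation of $(y_1,y_2)$. Let $y_{2n+1},\dots,y_N$ be the products of four of the generators in (F2). Then $y_1,\dots,y_N$ generate $\m$, equations \eqref{ktheta} and \eqref{flat} hold modulo $\m^3$, and
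\begin{equation}\label{jets}
\partial_iy_a-\{k_i,y_a\}\in\m^3,\qquad \{y_a,y_b\}-J_{ab}\in\m^3
\end{equation}
for all $a,b\le N$. Here $J$ is the standard symplectic matrix extended by zeros.

\subsection{The bundle of ground states}\label{ground}

Put
\[Y_a=T(y_a),\qquad H=\tfrac12\sum_{a=1}^NY_a^2,\qquad A_j=\tfrac1{\sqrt2}(Y_{2j-1}+iY_{2j})\quad(j\le n).\]
The operator $H$ plays the role of a harmonic oscillator centered at $\sigma(u)$. It is independent of $u$ near $\partial D$. We first show that its low energy states are localized.

\begin{lemma}\label{local}
Let $\mu\in[0,1]$, let $\Pi_\mu$ be the spectral projection of $H$ for $[0,\mu]$, and put $\epsilon=(\mu+\hbar)^{1/2}$. For $r\in\m^k$ with $k\le3$ we have $T(r)\Pi_\mu=O(\epsilon^k)$, uniformly in $\mu$.
\end{lemma}

\begin{proof}
By \eqref{prod}, commutators of the $Y_a$ are $O(\hbar)$ and double commutators are $O(\hbar^2)$. Hence
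\begin{equation}\label{HY}
[H,Y_b]=\sum_a[Y_a,Y_b]Y_a+O(\hbar^2).
\end{equation}
For any operator $M$ we have $\|Y_aM\|^2\le2\|M\|\,\|HM\|$. With $M=\Pi_\mu$ this gives $Y_a\Pi_\mu=O(\epsilon)$. By \eqref{HY} we get $HY_b\Pi_\mu=O(\epsilon^3)$, and therefore $Y_aY_b\Pi_\mu=O(\epsilon^2)$. Next,
\[HY_bY_d=Y_bY_dH+\sum_a[Y_a,Y_b]Y_aY_d+\sum_a[Y_a,Y_d]Y_bY_a+O(\hbar^2).\]
So $HY_bY_d\Pi_\mu=O(\epsilon^4)$, and therefore $Y_aY_bY_d\Pi_\mu=O(\epsilon^3)$.

We may assume $r=gy_{a_1}\cdots y_{a_k}$ with $g\in\cF$. By \eqref{prod},
\[T(r)=T(g)Y_{a_1}\cdots Y_{a_k}+i\hbar T(r')+O(\hbar^2),\]
where $r'\in\cF$, and $r'\in\m$ if $k=3$. The claim follows for $k=1,2$, and then for $k=3$.
\end{proof}

\begin{lemma}\label{gap}
For small $\hbar$, the spectral projection $\Pi$ of $H$ for $[0,(\frac n2+\frac14)\hbar]$ is non-zero and smooth in $u$. The spectra of $H$ on the ranges of $\Pi$ and $1-\Pi$ are at distance at least $\hbar/4$. Moreover
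\begin{equation}\label{zeropoint}
\Pi(Y_1^2+Y_2^2)\Pi=\hbar\Pi+o(\hbar).
\end{equation}
\end{lemma}

\begin{proof}
Let $\mu_0$ be the bottom of the spectrum of $H$. Fix $u$ and put $h=\frac12\sum y_a^2$. For a bump function $\varphi$ at $\sigma(u)$ with maximum $1$ we have $\|T(\varphi)\|\to1$, while $\|HT(\varphi)\|\to\sup|h\varphi|$, which is as small as we like. Hence $\mu_0\to0$. The convergence is uniform in $u$ because $\partial_iH=O(1)$.

Let $\psi$ be a unit vector in the range of $\Pi_\mu$, and put $s=\sum_j\|A_j\psi\|^2$. From \eqref{prod}, \eqref{jets} and Lemma \ref{local} we obtain
\begin{equation}\label{number}
s=\langle\psi,H\psi\rangle-\tfrac n2\hbar+O(\epsilon^4).
\end{equation}
Equation \eqref{HY} reads $[H,Y_b]=i\hbar\sum_aT(\{y_a,y_b\}y_a)+O(\hbar^2)$. For the same reasons, therefore,
\begin{equation}\label{lower}
[H,A_j]\psi=-\hbar A_j\psi+O(\hbar\epsilon^2).
\end{equation}

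Let $\mu\le\mu_0+\hbar/2$ be a point of the spectrum. Take a unit vector $\psi$ in the spectral subspace for $[\mu-\hbar^3,\mu+\hbar^3]$. By \eqref{lower},
\[\mu_0s\le\sum_j\langle A_j\psi,HA_j\psi\rangle=(\mu-\hbar)s+O(\hbar\epsilon^3).\]
Thus $s=O(\epsilon^3)$, and \eqref{number} gives $\mu-\frac n2\hbar=O((\mu+\hbar)^{3/2})$. Since $\mu\to0$, this implies first that $\mu=O(\hbar)$ and then that $\mu=\frac n2\hbar+O(\hbar^{3/2})$.

This applies in particular to $\mu_0$. It proves that $\Pi\ne0$ and establishes the gap, and smoothness follows from the Riesz formula. By \eqref{number} we have $\Pi A_1^*A_1\Pi=O(\hbar^{3/2})$. As $Y_1^2+Y_2^2=2A_1^*A_1-i[Y_1,Y_2]$, this yields \eqref{zeropoint}.
\end{proof}

\begin{proof}[Proof of Thm. \ref{BS}]
On the trivial Hilbert bundle $D\times\cH_\hbar$ consider the unitary connection
\[\nabla_i=\partial_i+\tfrac i\hbar T(k_i).\]
We compute in two ways the holonomy around $\partial D$ of the induced connection $\Pi\nabla$ on the range of $\Pi$. By Lemma \ref{local}, $T(r)\Pi=O(\hbar^{k/2})$ for $r\in\m^k$ and $k\le3$. Of the families $b=\Lambda_1(df,dg)$, with $f,g\in\cF$, we use only that $T(b)=O(1)$ and
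\begin{equation}\label{b}
[Y_a,T(b)]=o(1),\qquad T(b)\Pi=b(\sigma(u))\Pi+o(1).
\end{equation}
These follow from \eqref{prod} and Lemma \ref{local}.\\

\emph{Step 1: The projection $\Pi$ is parallel up to $o(1)$.}

By \eqref{comm} and \eqref{jets},
\[[\nabla_i,Y_a]=T(r)-\hbar T(b)+o(\hbar),\qquad r\in\m^3,\quad b=\Lambda_1(dk_i,dy_a).\]
By \eqref{prod}, both $T(r)Y_a\Pi$ and $Y_aT(r)\Pi$ are $O(\hbar^{3/2})$. By \eqref{b}, both $T(b)Y_a\Pi$ and $Y_aT(b)\Pi$ are $o(1)$. Hence $[\nabla_i,H]\Pi=o(\hbar)$.

Differentiating $[H,\Pi]=0$ shows that $M=(1-\Pi)[\nabla_i,\Pi]\Pi$ satisfies
\[HM-MH=-(1-\Pi)[\nabla_i,H]\Pi=:M'.\]
So $M=\int_0^\infty e^{-vH}M'e^{vH}dv$, and the gap gives $\|M\|\le4\hbar^{-1}\|M'\|=o(1)$. Finally $[\nabla_i,\Pi]=M+M^*$.\\

\emph{Step 2: The holonomy is $\exp\big(-i\int_\sigma(\hbar^{-1}\omega-\beta)\big)+o(1)$.}

By \eqref{comm},
\[[\nabla_1,\nabla_2]=\tfrac i\hbar T\big(\partial_1k_2-\partial_2k_1-\{k_1,k_2\}\big)-iT(\Lambda_1(dk_1,dk_2))+o(1).\]
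The curvature of $\Pi\nabla$ differs from $\Pi[\nabla_1,\nabla_2]\Pi$ by terms quadratic in the $[\nabla_i,\Pi]$. By Step 1, \eqref{flat} and \eqref{b}, it therefore equals
\[i\,\sigma^*(\hbar^{-1}\omega-\beta)+o(1).\]
Write $\sigma^*(\hbar^{-1}\omega-\beta)=d\gamma$ on $D$. The unitary connection $\Pi\nabla-i\gamma$ has curvature $o(1)$. The distance from its holonomy around $\partial D$ to the identity is at most the integral of the norm of the curvature. The claim follows.\\

\emph{Step 3: The holonomy is $(-1)^c+o(1)$.}

Along $\partial D$ the projection $\Pi$ is constant. By \eqref{ktheta} and \eqref{zeropoint} the connection there is
\[\partial_\theta+\tfrac i\hbar\Pi T(k_\theta)\Pi=\partial_\theta\pm\tfrac{ic}2+o(1),\]
and its holonomy is $e^{\mp i\pi c}+o(1)$.

Since $\Pi\neq0$, Steps 2 and 3 prove the theorem.
\end{proof}

\begin{cor}\label{closedform}
The form $\beta$ is closed.
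\end{cor}

\begin{proof}
If $\sigma$ bounds a smooth 3-ball in $\cO$, the theorem gives $\int_\sigma\beta\in2\pi\ZZ$. Shrinking the ball shows that the integral vanishes.
\end{proof}

\subsection{Crossing the degeneracy locus}\label{crossing}

We now use that $\Lambda_1$ is smooth on all of $P$. The following lemma is a form of the Laurent decomposition of singular forms, see \cite{Sc}.

\begin{lemma}\label{finitepart}
Let $\Sigma$ be a properly embedded hypersurface in a manifold $U$. Let $\gamma$ be a closed 2-form on $U\setminus\Sigma$ with a pole of order at most $m$ along $\Sigma$. Then $[\gamma]$ is the restriction of a class in $H^2(U,\RR)$.
\end{lemma}

\begin{proof}
Choose a tubular neighborhood of $\Sigma$ and a metric on the normal bundle. They give a normal coordinate $t$, defined up to sign. By Taylor's formula there are unique forms $\gamma_j,\nu_j$ on $\Sigma$ with
\[\gamma=\sum_{j=1}^mt^{-j}(\gamma_j+dt\wedge\nu_j)+(\text{a smooth form}).\]
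The equation $d\gamma=0$ gives $d\nu_1=0$ and $d\nu_{j+1}=-j\gamma_j$, where $\nu_{m+1}=0$. So the singular part of $\gamma$ is $d\nu$, for
\[\nu=\log|t|\,\nu_1+\sum_{j=2}^m\frac{t^{1-j}}{1-j}\,\nu_j.\]
Replacing $t$ by $-t$ multiplies $\nu_j$ by $(-1)^{j-1}$, so $\nu$ is well defined. Let $\chi$ be a cutoff function supported in the tubular neighborhood and equal to $1$ near $\Sigma$. Then $\gamma-d(\chi\nu)$ is a smooth closed form on $U$.
\end{proof}

\begin{thm}\label{obstruction}
Let $U$ be an open subset of a Poisson manifold $(P^{2n},\Lambda)$. Assume that the zero set of $\Lambda^n|_U$ is a smooth hypersurface $\Sigma$, along which $\Lambda^n$ vanishes to constant finite order. Assume that there is a sphere $\sigma:S^2\to U\setminus\Sigma$ such that
\[w_2(\sigma)\neq0\qquad\text{and}\qquad[\sigma]\in H_2(U,\ZZ)\text{ is torsion}.\]
Then $P$ has no differential second order quantization.
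\end{thm}

\begin{proof}
Suppose it has one. The forms $\omega$ and $\beta$ on $U\setminus\Sigma$ are closed, the second by Cor. \ref{closedform}. By Cramer's rule they have poles of finite order along $\Sigma$. By Lemma \ref{finitepart} their classes extend to $U$, so both integrate to zero over $\sigma$. Thm. \ref{BS} now reads $1=-1$.
\end{proof}

\section{Prequantization without quantization}\label{examples}

In this section we construct integrable and prequantizable Poisson manifolds to which Thm. \ref{obstruction} applies. We rely on two known facts.

First, a Poisson manifold is integrable when its monodromy groups are trivial \cite{CF}\cite{CF2}. The monodromy group at $x$ lies in $\ker\Lambda_x$. It is trivial if the leaf through $x$ is open or has $\pi_2=0$.

Second, call $\Lambda$ \emph{exact} if $\cL_V\Lambda=\Lambda$ for some vector field $V$. Then every multiple of $\Lambda$ is prequantizable, by the trivial circle bundle. If $P$ is also integrable, the symplectic groupoids of these multiples are prequantizable as well (\cite{CZ}, and Thm. 4.11(5) in \cite{ZZ}).

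\subsection{Twisted Liouville manifolds}\label{twisted}

Let $B$ be a Riemannian manifold and $E\to B$ a Euclidean vector bundle of rank $2$ with a metric connection $\nabla$. Then $\ell=\wedge^2E$ is a flat real line bundle with trivial square. On the total space of
\[W=(T^*B\otimes\ell)\oplus E,\]
with points $(q,p,e)$, consider the $\ell$-valued 1-form and the vector field
\[\lambda=p\,dq+\tfrac12e\wedge\nabla e,\qquad Z=p\,\partial_p+\tfrac12e\,\partial_e.\]
In a local orthonormal frame of $E$ with connection form $a\,dq$ we have
\[\lambda=(p+\tfrac12|e|^2a)\,dq+\tfrac12(e_1de_2-e_2de_1).\]
So $d\lambda$ is non-degenerate and $i_Zd\lambda=\lambda$. The inverse $\Lambda_W$ of $d\lambda$ is an $\ell$-valued bivector field, that is, a Poisson structure defined up to sign. To obtain a true Poisson structure we will multiply it by an $\ell$-valued function. Where that function vanishes, the degeneracy locus appears.

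\subsection{A closed algebraic example}\label{closedex}

Let $O(2)$ act freely on $S^3\times S^2\subset\CC^2\times\RR^3$ as follows. Rotations act by scalars on $\CC^2$, and one reflection acts by $(z,x)\mapsto(\bar z,-x)$. The quotient is
\[B=(\CC P^1\times S^2)/\ZZ_2.\]
Let $E$ be the associated plane bundle. We use the connection on $E$ and the metric on $B$ induced by the round metrics.

On $W\oplus\ell$, with last coordinate $\tau$, the bivector $\tau\Lambda_W$ is well defined and Poisson. Locally it is a Heisenberg--Poisson structure \cite{H3}. It is invariant under the flow of $Z+\tau\partial_\tau$. Let $(P,\Lambda)$ be the quotient of the complement of the zero section by this flow. As a manifold, $P$ is the $S^6$-bundle
\[P=\{|p|^2+|e|^4+\tau^2=1\}\longrightarrow B.\]

\begin{thm}\label{closed}
$(P,\Lambda)$ is a closed connected real algebraic Poisson manifold of dimension $10$, symplectic away from a hypersurface, with the following properties:
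\begin{itemize}
\item[a)] $P$ is integrable and $\Gs(P)$ is Hausdorff.
\item[b)] $\Lambda$ is exact. Hence $P$ and $\Gs(P)$ are prequantizable, for every rescaling of $\Lambda$.
\item[c)] $P$ has no second order quantization, differential or not.
\end{itemize}
\end{thm}

\begin{proof}
\emph{Step 1: The leaves.}

The vector field $\tau\partial_\tau$ descends to $P$ and shows that $\Lambda$ is exact. The open set $\{\tau\ne0\}\subset P$ is identified with $\{|\tau|=1\}\subset W\oplus\ell$, which is the pullback of $W$ to $\CC P^1\times S^2$. It is a simply connected open leaf, with symplectic form $d(\lambda/\tau)$.

Let $\Sigma=\{\tau=0\}\subset P$ and $r=(|p|^2+|e|^4)^{1/2}$. Locally $\lambda=r\alpha$ for a contact form $\alpha$ on $\Sigma$. In terms of the normal coordinate $t=\tau/r$ we have
\begin{equation}\label{lebrun}
\omega=d(\alpha/t)=t^{-1}d\alpha-t^{-2}dt\wedge\alpha.
\end{equation}
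So on each side of $\Sigma$ we see LeBrun's Poisson structure \cite{WZ}. The bivector $\Lambda$ vanishes on $\Sigma$, and $\Lambda^5$ vanishes there exactly to order $6$. All leaves are open or points, so $P$ is integrable. We check in Appendix \ref{hausdorff} that $\Gs(P)$ is Hausdorff. This gives a) and b).\\

\emph{Step 2: The sphere.}

The subset $\{p=0,\ e=0\}$ of $P$ is $\CC P^1\times S^2$ and lies in the open leaf. Let $\sigma=\CC P^1\times\{x\}$. Along $\sigma$ we have $TP\cong TB\oplus T^*B\oplus E$, and $E$ restricts to the Hopf bundle. Hence $w_2(\sigma)\neq0$.

The deck transformation of $\CC P^1\times S^2\to B$ reverses the orientation of $\CC P^1$, so it maps $[\sigma]$ to $-[\sigma]$. Hence $2[\sigma]=0$ in $H_2(B,\ZZ)$. The projection identifies this group with $H_2(P,\ZZ)$, because the fiber is $S^6$. So Thm. \ref{obstruction} applies with $U=P$.\\

\emph{Step 3: $P$ is algebraic in the sense of Appendix \ref{algebraic}.}

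Regard $S^3\times S^2$ as a product of affine quadrics over $\RR$. The action of $O(2)$ is free on complex points too. Indeed $SO(2,\CC)$ acts on $\RR^4\otimes\CC$ with weights $\pm1$, and the other component acts by $x\mapsto-x$ on the second quadric. So the quotient is a smooth affine variety and the projection is a principal bundle. The manifold $B$ is open and closed in the real locus of the quotient.

The bundle $W\oplus\ell$, the form $\lambda$ and the function $F=|p|^2+|e|^4+\tau^2$ are algebraic. Since $(Z+\tau\partial_\tau)F=2F$, the affine variety $\{F=1\}$ is smooth. Finally $\Lambda$ is the image of $\tau\Lambda_W$ under the algebraic projection $v\mapsto v-\frac12dF(v)(Z+\tau\partial_\tau)$. Now c) follows from Prop. \ref{noreg}.
\end{proof}

\subsection{Manifolds which are not spin$^c$}

The same obstruction can be implanted in a given manifold. We cut off along a Liouville vector field, in the spirit of \cite{CM}, using the following formula.

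\begin{lemma}\label{rescale}
Let $\omega=d\lambda$ be symplectic with inverse $\Lambda$, and let $i_Z\omega=\lambda$. Let $\phi$ be a function such that $\phi$ and $\phi-Z\phi$ have no zeros, and put $\kappa=\phi/(\phi-Z\phi)$. Then $d(\lambda/\phi)$ is symplectic, with Liouville vector field $\kappa Z$ and inverse
\[\phi\Lambda+\kappa Z\wedge X_\phi.\]
\end{lemma}

\begin{proof}
We have $d(\lambda/\phi)=\phi^{-1}\omega-\phi^{-2}d\phi\wedge\lambda$. Contracting with $\kappa Z$ gives $\lambda/\phi$. The formula for the inverse is algebraic in the values of $Z$ and $d\phi$ at a point, so we may assume $Z\phi\ne0$.

Then $Z$ and $X_\phi$ span a symplectic plane, and $d(\lambda/\phi)$ respects the splitting into this plane and its $\omega$-orthogonal. On the orthogonal it equals $\phi^{-1}\omega$. On the plane it equals $\phi^{-2}(\phi-Z\phi)\omega$. Finally $Z\wedge X_\phi$ is $Z\phi$ times the component of $\Lambda$ along the plane.
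\end{proof}

\begin{thm}\label{general}
Let $P$ be a manifold of even dimension at least $16$. Assume that $w_2(\sigma)\ne0$ for some element $\sigma\in\pi_2(P)$ of finite order. Then $P$ carries a compactly supported, exact and integrable Poisson structure which has no differential second order quantization.
\end{thm}

\begin{proof}
Write $\dim P=16+2j$ and let $m$ be the order of $\sigma$.\\

\emph{Step 1: An open subset of $P$ of the form $W\times\RR^{2j}$.}

Let $g$ and $s$ be the classes of the circle and the sphere in $S^1\vee S^2$. Let $K$ be obtained by attaching a 3-cell along $m(s+g\cdot s)$. Then $2m[s]=0$ in $H_2(K,\ZZ)$.

The map $S^1\vee S^2\to P$ which is constant on $S^1$ and equal to $\sigma$ on $S^2$ extends to $K$. So does the map $S^1\vee S^2\to BO(2)$ given by generators of $\pi_1$ and $\pi_2$, because $\pi_1(BO(2))$ acts on $\pi_2(BO(2))=\ZZ$ by $-1$. We obtain a plane bundle $E$ over $K$ which is non-orientable on $S^1$ and has degree $\pm1$ on $S^2$.

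Realize $K$, up to homotopy relative to $S^1\vee S^2$, as a 3-dimensional polyhedron in $\RR^7$. Let $B$ be the interior of a compact smooth regular neighborhood, and extend $E$ to $B$. By general position the map $B\simeq K\to P$ is homotopic to an embedding. Its normal bundle has rank $9+2j$. It is trivial on $S^1$ and has $w_2\neq0$ on $S^2$. The same is true of
\[W\oplus\RR^{2j}\cong\ell^{\oplus7}\oplus E\oplus\RR^{2j}.\]
The two bundles are therefore isomorphic over $S^1\vee S^2$. The isomorphism extends over the 3-cell since $\pi_2(O(9+2j))=0$. So $W\times\RR^{2j}$ is diffeomorphic to an open subset of $P$.\\

\emph{Step 2: A Poisson structure on $W\times\RR^{2j}$.}

Choose a section $t$ of $\ell$ over $B$ which is transverse to zero and has no zeros on $S^2$. Let $\lambda_{st}$ be the radial Liouville form of $\RR^{2j}$, with coordinate $v$, and put
\[\lambda_0=\lambda/t+\lambda_{st},\qquad Z_0=Z+\tfrac12v\,\partial_v.\]
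As $Zt=0$, Lemma \ref{rescale} shows that the inverse of $d\lambda_0$ is
\[\Lambda_0=t\Lambda_W+Z\wedge\Lambda_W(dt,\cdot)+\Lambda_{st}.\]
This is smooth across $\{t=0\}$, and Poisson by continuity. Again because $Zt=0$, its top power is $t^8$ times a nowhere vanishing multivector field.

On $\{t=0\}\subset W$ the first two terms reduce to $Z\wedge\Lambda_W(dt,\cdot)$. The leaves of this bivector are points, or surfaces on which $Z$ is tangent and has no zeros. They lie in the fibers over $B$. Hence every non-open leaf of $\Lambda_0$ lies in a fiber and has $\pi_2=0$.\\

\emph{Step 3: Cutting off.}

Let $\chi\ge0$ be a compactly supported function on $B$ which is positive on $K$. Put $\rho=|p|^2+|e|^4+|v|^4$, so that $Z_0\rho=2\rho$. Define
\[\phi=\chi\,e^{-1/(1-\rho)}\ \text{ for }\rho<1,\qquad\phi=0\ \text{ for }\rho\ge1,\]
and let $U=\{\phi>0\}$. On $U$ we have
\[\frac{\phi}{\phi-Z_0\phi}=\frac{(1-\rho)^2}{1+\rho^2}=:\kappa.\]
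The bivector field
\[\Lambda=\phi\Lambda_0+\kappa Z_0\wedge\Lambda_0(d\phi,\cdot)\]
is smooth and compactly supported. It vanishes outside $U$, since $\phi\geq0$ forces $d\phi=0$ there. Extend it by zero to $P$.

Let $\Psi$ move each $x\in U$ along the flow of $Z_0$ for the time $-\log\phi(x)$. It replaces $\rho$ by $\rho/\phi^2$, so it is a diffeomorphism of $U$ onto the part of $W\times\RR^{2j}$ over $\{\chi>0\}$. It satisfies $\Psi^*\lambda_0=\lambda_0/\phi$. By Lemma \ref{rescale} and continuity, it carries $\Lambda$ to $\Lambda_0$ and $\kappa Z_0$ to $Z_0$.

Hence $[\Lambda,\Lambda]=0$ and $\cL_{\kappa Z_0}\Lambda=-\Lambda$ on $U$. These identities are trivial outside $\overline U$, so they hold everywhere. Cutting off $\kappa Z_0$ away from $\overline U$, we see that $\Lambda$ is an exact Poisson structure on $P$. Its non-open leaves have $\pi_2=0$, so it is integrable.

Finally, $U$ contains $K$. A smooth approximation of $S^2\subset K$ avoids $\{t=0\}$, is torsion in $H_2(U,\ZZ)$, and has $w_2\neq0$. Thm. \ref{obstruction} applies.
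\end{proof}

\begin{cor}\label{spinc}
Let $P$ be a closed simply connected manifold of even dimension at least $16$. If every integrable prequantizable Poisson structure on $P$ has a differential second order quantization, then $P$ is spin$^c$.
\end{cor}

\begin{proof}
Here $\pi_2(P)=H_2(P,\ZZ)$ is finitely generated, and $H^2(P,A)=\operatorname{Hom}(H_2(P,\ZZ),A)$ for all coefficients $A$. So $w_2$ has an integral lift exactly when it vanishes on the torsion of $\pi_2(P)$.
\end{proof}

For instance, Thm. \ref{general} applies to $(SU(3)/SO(3))\times S^{11}$.

\subsection{A quantizable comparison}

The next example shows that the singularities in Thm. \ref{closed} are harmless in themselves, so that the obstruction is a global one.

\begin{ep}
Divide $(\RR^{10}\times\RR)\setminus\{0\}$, with the Poisson structure $\tau\Lambda_{st}$, by the flow of $\frac12v\,\partial_v+\tau\partial_\tau$. We get a Poisson structure on $S^{10}$, symplectic off the equator and of the form \eqref{lebrun} near it. By the Darboux theorems it is locally isomorphic to the one in Thm. \ref{closed}.

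A smooth function $f$ on $S^{10}$ gives two functions $f(\cdot,\pm1)$ on $\RR^{10}$, bounded with all their derivatives. Using Weyl quantization, set
\[T(f)=\operatorname{Op}_{\hbar}\big(f(\cdot,1)\big)\oplus\operatorname{Op}_{-\hbar}\big(f(\cdot,-1)\big).\]
If $M_k$ is the $k$-th coefficient of the Moyal product, then $C_k=\tau^kM_k$ is invariant under the flow, so it is a bidifferential operator on $S^{10}$. By the standard semiclassical calculus \cite[Ch. 4 and 13]{Zw}, we have $\|T(f)\|\to\sup|f|$ and $T(f)T(g)\sim\sum_k\hbar^kT(C_k(f,g))$. So this Poisson manifold is quantizable to all orders.
\end{ep}

\begin{remark}
If $w_2(TP)$ has an integral lift, it vanishes on torsion classes and Thm. \ref{obstruction} never applies. This is the case for all symplectic manifolds. We do not know whether every integrable Poisson structure with prequantizable groupoid on a spin$^c$ manifold has a second order quantization. Our results suggest that this is the form in which Weinstein's program should be posed.
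\end{remark}

\appendix

\section{Quantizations of algebraic Poisson manifolds}\label{algebraic}

Call a closed Poisson manifold $P$ \emph{algebraic} if it is open and closed in the real locus of a smooth affine variety $\operatorname{Spec}R$ over $\RR$, and its bracket is induced by a Poisson bracket on $R$. Discarding components, we may assume $R\subset C^\infty(P)$.

\begin{prop}\label{noreg}
If $P$ is algebraic, Thm. \ref{BS} and Thm. \ref{obstruction} hold for arbitrary second order quantizations.
\end{prop}

\begin{proof}
We run the same argument with functions in $R$.

Let $S$ be as in the proof of Lemma \ref{normal}. The product $fg+\hbar S(f,g)$ makes $C^\infty(P)[\hbar]/\hbar^2$ a commutative associative algebra, with unit $1-\hbar S(1,1)$. It is a square zero extension of $C^\infty(P)$. As $R$ is smooth, the inclusion $R\subset C^\infty(P)$ lifts to a homomorphism $f\mapsto f+\hbar G(f)$. Thus \eqref{cob} holds on $R$, for a linear map $G:R\to C^\infty(P)$.

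Since $R$ is closed under the bracket, the rest of that proof applies to $f,g,h\in R$. It yields a skew biderivation $R\times R\to C^\infty(P)$, that is, a smooth bivector field $\Lambda_1$. We get \eqref{prod} and \eqref{comm} on $R$, where $T(\Lambda_1(df,dg))$ refers to the original map $T$.

Put $R_+=\RR\oplus R$, the coordinate ring of $\operatorname{Spec}R\sqcup\{\infty\}$. As algebra of families take the algebraic tensor product $\cF=C^\infty(D)\otimes R_+$. Each family involves finitely many functions, so (F1) holds by linearity.

Let $x^a$ generate $R_+$. The kernel $I$ of the product $R_+\otimes R_+\to R_+$ is generated by the elements $1\otimes x^a-x^a\otimes1$. By smoothness, $(R_+\otimes R_+)/I^k$ is the projective module of sections of the algebraic bundle of $(k-1)$-jets. Base change along $\sigma^*:R_+\to C^\infty(D)$ gives (F2).

It remains to check \eqref{b}, because $b=\Lambda_1(df,dg)$ now lies in $C^\infty(D)\otimes C^\infty(P)$ rather than in $\cF$. By the Stone--Weierstrass theorem, the finitely many functions on $P$ that occur in $b$ are uniform limits of elements of $R$. By the norm condition, for each $\delta>0$ there is thus $b'\in\cF$ with $|b-b'|<\delta$ and $\|T(b)-T(b')\|<\delta$, for small $\hbar$ and all $u$. Since \eqref{b} holds for $b'$, it holds for $b$. Section \ref{spheres} uses nothing else about the quantization beyond Def. \ref{def}.
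\end{proof}

\section{The groupoid of the closed example}\label{hausdorff}

\begin{lemma}
For the Poisson manifold $P$ of Subsection \ref{closedex}, $\Gs(P)$ is Hausdorff.
\end{lemma}

\begin{proof}
Suppose that a sequence $g_k$ has two distinct limits $g,g'$. Then the units $1_{x_k}=g_k^{-1}g_k$ converge to $h=g^{-1}g'$, a non-trivial element of the isotropy group at $x=\lim x_k$. The open leaf is simply connected, so its isotropy groups are trivial. Hence $x\in\Sigma$.

Near $x$ choose coordinates on $\Sigma$ with $\alpha=dz-\sum_iv_i\,dw_i$. By \eqref{lebrun}, the anchor maps the coframe $dv_i,\ dw_i,\ dt,\ \alpha$, up to signs, to
\begin{equation}\label{frame}
t(\partial_{w_i}+v_i\partial_z),\qquad t\,\partial_{v_i},\qquad t^2\partial_z,\qquad t^2\partial_t.
\end{equation}
At points of $\Sigma$ the isotropy Lie algebra is the sum of a Heisenberg algebra and $\RR$. The source fiber is the corresponding simply connected nilpotent group, whose exponential map is a diffeomorphism. So $h=\exp(\xi)$ with $\xi\neq0$.

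For $(y,\zeta)$ near $(x,\xi)$, let $\operatorname{Exp}(y,\zeta)\in\Gs(P)$ be the class of the cotangent path which starts at $y$ and has constant components $\zeta$ in our coframe. Its base path stays in the chart, because $\Lambda_x=0$. The map $\operatorname{Exp}$ has source $y$, and for $y\in\Sigma$ it is the exponential map of the isotropy group. So it is a local diffeomorphism at $(x,\xi)$. Hence for large $k$ we have $1_{x_k}=\operatorname{Exp}(x_k,\xi_k)$ with $\xi_k\neq0$.

If $x_k\in\Sigma$, this contradicts the injectivity of the exponential map. Otherwise a non-zero constant linear combination of the vector fields \eqref{frame} has a closed trajectory with $t\neq0$. Along it $t$ is monotone, so the coefficient of $t^2\partial_t$ vanishes. Then $v_i$ and $w_i$ move linearly, so the coefficients of the first two families vanish. Then $z$ moves linearly, so the last coefficient vanishes as well. This is a contradiction.
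\end{proof}

\end{document}
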